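\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{Pr}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Ergodicity and Infinite Flow without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of random stochastic matrices that are dependent in time and
whose distributions vary arbitrarily. We assume only that the diagonal entries
are bounded away from zero and that the sequence is uniformly mixing
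($\phi$-mixing), at any rate however slow. Our main result is that the
asymptotic structure of such a product is deterministic: there are nonrandom
sequences of agents along which the rows converge almost surely, their limits
span all limiting rows, and the expected products have the same structure.
Consequently, the model is almost surely ergodic if and only if its expected
products are ergodic, and the two convergence times are comparable. No
stationarity, common steady state or balance is needed. When the matrices are
balanced in expectation, we show that the infinite flow theorem holds as soon
as the mixing coefficient is below $1/2$ at a single lag. The constant $1/2$ is
sharp, and no rate of $\beta$-mixing suffices for either result.
\end{abstract}

\section{Introduction}

Agents that repeatedly average their values over an unreliable network are
described by a product of random stochastic matrices. The basic question is
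whether this product is ergodic, that is, whether the agents reach consensus
from every starting time. A designer knows the statistics of the network but not
its realization, and so would like an answer in terms of expected values.

Touri and Nedi\'c \cite{TN11} gave such an answer for time-varying
distributions. Their infinite flow theorem concerns independent matrices that
have a feedback property and a common positive steady state in expectation. It
says that the model is ergodic exactly when the expected model is ergodic, and
exactly when every cut carries infinite expected flow. Both structural
assumptions are restrictive. Link failures and mobility are correlated in time,
and a directed network whose statistics change has no reason to keep the same
steady state.

In this paper we remove both assumptions, for matrices whose diagonal entries
are bounded away from zero. Independence is replaced by uniform mixing, with no
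condition on the rate. This covers finite-range dependence, switching by a
uniformly ergodic inhomogeneous Markov chain, and many processes with infinite
memory. Our contributions are the following.
\begin{enumerate}
\item[1)] We describe the asymptotic structure of every such model, ergodic or
not (Theorem~\ref{thm:structure}). The number of values that survive in the
network, and agents that carry them at each time, are nonrandom and are the same
for the random products and for their expectations. In particular, the model is
ergodic if and only if its expected products are (Corollary~\ref{cor:erg}).
\item[2)] We show that the consensus time is within a constant factor of the
convergence time of the expected products (Theorem~\ref{thm:rate}).
\item[3)] For models that are balanced in expectation, we find the exact amount
of dependence that the infinite flow theorem tolerates. It holds if the mixing
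coefficient is less than $1/2$ at some lag (Theorem~\ref{thm:flow}), and it can
fail at $1/2$.
\item[4)] We show by examples that neither result survives if uniform mixing is
weakened to $\beta$-mixing at any prescribed rate, or if feedback is required
only in expectation.
\end{enumerate}

The obstacle to 1) is that a network can keep two values apart forever while
exchanging their locations at random. The expected products then mix, although
no realization does. Positive diagonal entries do not prevent this
(Example~\ref{ex:beta}). Moreover, the exchanges may be rare and spread over an
arbitrarily long time, so errors from approximating by independent blocks cannot
be summed. We instead consider the conditional expectation of the final value of
an agent. Uniform mixing forces this martingale to have small jumps and to stay
near a deterministic finite set at each time. We prove that such a martingale
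can hardly move, however long it runs (Lemma~\ref{lem:confine}).

Ergodicity is well understood for i.i.d.\ matrices \cite{TJ08,FZ08}, for
stationary sequences \cite{Cogburn,TJ10}, and for homogeneous Markovian
switching \cite{MBS13}. For time-varying laws, the infinite flow theorem has
been extended to independent chains that are balanced or approximately
reciprocal \cite{TN12,TN14,PFT}; see \cite{HT13,BM16} for the deterministic
theory. The results we know for dependent time-varying models require balance
conditionally on the past \cite{TL14}, or give sufficient conditions in terms of
connectivity or scrambling \cite{SAJ15,QCA,AT}. For a deterministic chain,
Theorem~\ref{thm:structure} is part of the decomposition--separation theorem of
Kolmogorov, Blackwell, Cohn and Sonin \cite{Kolmogorov,Blackwell,Sonin}. Applied
to each realization, that theorem gives a random decomposition and says nothing
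about expectations. The idea that a martingale with boundedly many values at
each time is strongly constrained is due to Sonin, who used it to construct
deterministic barriers \cite{Sonin}. Lemma~\ref{lem:confine} is in this spirit,
but has a different conclusion and allows approximate values and an exceptional
event.

Section~\ref{sec:problem} sets up the model. Section~\ref{sec:mart} contains the
martingale estimates. Section~\ref{sec:general} treats general models and
Section~\ref{sec:flow} treats balanced ones. Section~\ref{sec:examples} examines
the assumptions, and Section~\ref{sec:conclusion} lists what remains open.

\medskip\noindent{\bf Notation and Basic Terminology.}
We write $[m]=\{1,\ldots,m\}$ and $\bar S=[m]\setminus S$. A set $S$ is
nontrivial if $S$ and $\bar S$ are both nonempty. States are column vectors,
$e_i$ is the $i$th unit vector and $e$ is the vector of ones. Stochastic vectors
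are rows, and stochastic matrices are row-stochastic. The $i$th row of a matrix
$P$ is $P_i$, and $P_{SS'}=\sum_{i\in S,\,j\in S'}P_{ij}$. Scalar functions act
on vectors entrywise. We put $d(x)=\max_ix_i-\min_ix_i$ and, for stochastic $P$,
\[
\tau(P)=\max_{z\in[0,1]^m}d(Pz)=\tfrac12\max_{i,j}\|P_i-P_j\|_1 .
\]
The coefficient $\tau$ is convex and submultiplicative, and
$d(Px)\le\tau(P)d(x)$. A bar over a random vector or matrix denotes its
expectation. Probability spaces are standard Borel, so that regular conditional
distributions exist.

\section{Problem Formulation and Terminology}\label{sec:problem}

A \emph{random model} is a sequence $\{W(k)\}_{k\ge0}$ of random $m\times m$
stochastic matrices. It drives the dynamics $x(k+1)=W(k)x(k)$. We set
\[
\Phi(k,t)=W(k-1)\cdots W(t)\quad\text{for }k>t,\qquad
\Phi(k,t)=I\quad\text{for }k\le t .
\]
A \emph{trajectory} is a sequence $x(k)=\Phi(k,t)z$, $k\ge t$, where $t$ and
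$z\in[0,1]^m$ are deterministic.

A realization is \emph{ergodic} if $\tau(\Phi(k,t))\to0$ as $k\to\infty$ for
every $t$. The convex hull of the rows of $\Phi(k,t)$ decreases in $k$, so this
means that $\Phi(k,t)$ converges to a matrix with equal rows. The model is
ergodic if almost every realization is. The \emph{expected products}
$\bar\Phi(k,t)=\E\,\Phi(k,t)$ are ergodic if $\tau(\bar\Phi(k,t))\to0$ for every
$t$. For an independent model they are the products of the \emph{expected chain}
$\{\bar W(k)\}$. In general they are not, and the distinction matters
(Example~\ref{ex:means}).

As in \cite{TN11}, the model has \emph{strong feedback} with constant $\gamma>0$
if $W_{ii}(k)\ge\gamma$ a.s.\ for all $i$ and $k$. In that case
$\Phi(k+\ell,k)\ge\gamma^\ell I$ entrywise.

Let $\F_k=\sigma(W(n):n<k)$ be the past and $\G_k=\sigma(W(n):n\ge k)$ the
future at time $k$. We measure dependence by Ibragimov's coefficient; see
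\cite{Bradley}.

\begin{definition}
For $L\ge0$, let
\[
\phi(L)=\sup\bigl\{|\prob(B\mid A)-\prob(B)|:\
k\ge0,\ A\in\F_k,\ \prob(A)>0,\ B\in\G_{k+L}\bigr\}.
\]
The model is \emph{uniformly mixing} if $\phi(L)\to0$ as $L\to\infty$.
\end{definition}

Thus $\phi$ is nonincreasing, and independence means $\phi(0)=0$. The
conditional law of $\{W(n)\}_{n\ge k+L}$ given $\F_k$ is a.s.\ within $\phi(L)$
of its unconditional law in total variation. Hence, if $X$ is $\F_k$-measurable,
$X'$ is $\G_{k+L}$-measurable and $0\le f\le1$, then
\begin{equation}\label{eq:mix}
\bigl|\E[f(X,X')\mid\F_k]-g(X)\bigr|\le\phi(L)\quad\text{a.s.},
\qquad\text{where }g(x)=\E f(x,X').
\end{equation}

\section{Martingale Estimates}\label{sec:mart}

\subsection{Martingales with Few Values and Small Jumps}

The first lemma does not involve matrices. Its bounds do not depend on the
horizon $T$, and this is why no mixing rate will be needed.

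\begin{lemma}\label{lem:confine}
Let $0<\eps\le1$ and let $N\ge0$ be an integer. Let $M_0,\ldots,M_T$ be a
martingale with values in $[0,1]$ and with $M_0$ constant. Let
$A_0\supseteq\cdots\supseteq A_T$ be events adapted to its filtration, with
$\prob(A_0)=1$, and let $S_0,\ldots,S_{T-1}$ be deterministic closed sets.
Suppose that for every $k<T$:
\begin{enumerate}
\item[(i)] $M_k\in S_k$ a.s.\ on $A_k$, and $|M_{k+1}-M_k|\le\eps$ a.s.\ on
$A_{k+1}$;
\item[(ii)] $S_k\cap[M_0-25^N\eps,\,M_0+25^N\eps]$ does not contain $N+1$ points
at mutual distances greater than $2\eps$.
\end{enumerate}
Then
\begin{equation}\label{eq:confine}
\prob\Bigl(\,\bigcup_{k=0}^T\bigl(A_k\cap\{|M_k-M_0|>25^N\eps\}\bigr)\Bigr)
\le(4/\eps)^N\,\prob(A_T^c).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$ and $T\ge1$, then $M_0\in S_0$ contradicts
(ii). So $T=0$ and there is nothing to prove. Let $N\ge1$ and
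$a=25^{N-1}\eps$. We will trim the events $A_k$ until the remaining values of
$M_k$ form a single narrow cluster. Write $\supp(X;B)$ for the support of the
measure $\prob(\{X\in\cdot\}\cap B)$, and give the empty set diameter zero.

\emph{Trimming.} We divide $[0,T]$ into consecutive periods and define
decreasing adapted events $B_k\subseteq A_k$. Let $B_0=A_0$, and start the first
period at time $0$. In a period that starts at time $s$, put
\[
B_k=B_s\cap A_k\cap\Bigl\{\max_{s\le n\le k}|M_n-M_s|\le a\Bigr\}.
\]
The period ends at the first $s'>s$ with $\diam\supp(M_s;B_{s'})\le8a$, or at
$T$ if there is none. The next period starts at $s'$. All these times are
deterministic. By construction $\diam\supp(M_s;B_s)\le10a$ at the start of each
period, and therefore
\begin{equation}\label{eq:narrow}
\diam\supp(M_k;B_k)\le12a\qquad\text{for all }k .
\end{equation}
Let $u$ be the first $k$ for which $\supp(M_k;B_k)$ is not contained in
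$J=[M_0-24a,M_0+24a]$, and let $u=T$ if there is none. Discard all times after
$u$, shortening the last period if necessary.

\emph{The cost of trimming.} We claim that for each period $[s,s']$,
\begin{equation}\label{eq:cost}
\prob(B_s\setminus B_{s'})\le2(4/\eps)^{N-1}\,\prob(A_s\setminus A_{s'}).
\end{equation}
If $s'=s+1$, then $B_{s'}=B_s\cap A_{s'}$ a.s.\ by (i), since $a\ge\eps$, and
the claim follows. Otherwise $\diam\supp(M_s;B_k)>8a$ for $s<k<s'$, and hence
also for $k=s$. Fix $y\in\supp(M_s;B_s)\subseteq J$ and $s\le k<s'$. With
positive probability, $B_k$ occurs and $|M_s-y|>4a$. On that event
$|M_k-y|>3a$. So there is a point
\[
w\in\supp(M_k;B_k)\subseteq S_k\cap J\qquad\text{with }|w-y|>3a .
\]
It is farther than $2\eps$ from $[y-a,y+a]$, and this interval lies within $25a$
of $M_0$. By (ii), the set $S_k\cap[y-a,y+a]$ does not contain $N$ points at
mutual distances greater than $2\eps$.

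Thus, for almost every outcome in $B_s$, the induction hypothesis applies to
$M_s,\ldots,M_{s'}$ conditionally on the past at time $s$. Integrating over
$B_s$ gives
\[
\prob\bigl((B_s\cap A_{s'})\setminus B_{s'}\bigr)
\le(4/\eps)^{N-1}\,\prob(B_s\setminus A_{s'}),
\]
which implies \eqref{eq:cost}. Summing over the periods, we obtain
\begin{equation}\label{eq:total}
\prob(B_u^c)\le2(4/\eps)^{N-1}\,\prob(A_T^c).
\end{equation}

\emph{Conservation of the mean.} If $\supp(M_u;B_u)\subseteq J$, then $u=T$ and
the event in \eqref{eq:confine} is a.s.\ contained in $B_T^c$, so
\eqref{eq:total} finishes the proof. Otherwise, by \eqref{eq:narrow}, either
$M_u-M_0>12a$ a.s.\ on $B_u$, or $M_u-M_0<-12a$ a.s.\ on $B_u$. Since
$\E M_u=M_0$ and $|M_u-M_0|\le1$, we get $12a\,\prob(B_u)\le\prob(B_u^c)$. Hence
$\prob(B_u^c)\ge\eps/2$, and by \eqref{eq:total} the right side of
\eqref{eq:confine} is at least $1$.
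\end{proof}

\subsection{Prediction by the Expected Products}

For a trajectory and times $s\le T$, the value $x_j(T)$ is a weighted average of
the entries of $x(s)$. We denote the corresponding weighted variance by
\[
V_j(T,s)=\sum_i\Phi_{ji}(T,s)\bigl(x_i(s)-x_j(T)\bigr)^2 .
\]
It is small when agent $j$ ends up with a nearly unmixed copy of one of the
values present at time $s$. The next lemma shows that the expected products then
predict which value it is.

\begin{lemma}\label{lem:predict}
Let the model be uniformly mixing with strong feedback. For each $\eta\in(0,1]$
there are $L\ge1$ and $\delta>0$, depending only on $\eta$, $m$, $\gamma$ and
$\phi(\cdot)$, such that for every trajectory, every $j$ and all $s\le T$,
\[
\E V_j(T,s)\le\delta\quad\Longrightarrow\quad
\E\bigl|x_j(T)-\bar\Phi_j(T,s+L)\,x(s)\bigr|\le\eta .
\]
\end{lemma}

\begin{proof}
Put $N=m^m$ and $\eps=25^{-N}\eta/4$. Choose $L\ge1$ with
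$\phi(L-1)\le\eps/5$. For $s\le k\le T$ define
\begin{gather*}
Y=x_j(T),\qquad Z=\bigl(\gamma^{-L}V_j(T,s)\bigr)^{1/2},\qquad
q(k)=\Phi_j(T,k+L),\\
M_k=\E[Y\mid\F_k],\qquad Z_k=\E[Z\mid\F_k],\qquad h_k=\bar q(k)\,x(k).
\end{gather*}
The stochastic vector $q(k)$ is $\G_{k+L}$-measurable. Strong feedback gives
$\Phi_j(T,k)\ge\gamma^Lq(k)$, also when $k+L>T$. By Jensen's inequality,
$\sum_i\Phi_{ji}(T,k)(x_i(k)-Y)^2\le V_j(T,s)$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:Z}
\sum_iq_i(k)\,|x_i(k)-Y|\le Z .
\end{equation}
In particular $|q(k)x(k)-Y|\le Z$. We condition on $\F_k$ and, for $k<T$, on
$\F_{k+1}$, and apply \eqref{eq:mix} to $q(k)x(k)\in[0,1]$. This gives
\begin{equation}\label{eq:jump}
|M_k-h_k|\le Z_k+\eps/5,\qquad |M_{k+1}-h_k|\le Z_{k+1}+\eps/5 .
\end{equation}

Next let $\Delta_i(k)=\min_n|x_i(k)-x_n(s)|\in[0,1]$. Since
$\min_n|Y-x_n(s)|\le V_j(T,s)^{1/2}\le Z$, relation \eqref{eq:Z} gives
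$\sum_iq_i(k)\Delta_i(k)\le2Z$. By \eqref{eq:mix},
$\sum_i\bar q_i(k)\Delta_i(k)\le2Z_k+\eps/5$. Therefore $h_k$ is within
$2Z_k+\eps/5$ of the set
\[
H_k=\Bigl\{\sum_i\bar q_i(k)\,x_{n_i}(s):\ n_1,\ldots,n_m\in[m]\Bigr\}.
\]
This set has at most $N$ points and is determined by $\F_s$.

Let $A_k=\{Z_n\le\eps/5\text{ for }s\le n\le k\}$, and let $S_k$ be the closed
$\eps$-neighborhood of $H_k$. By the preceding estimates, $M_k\in S_k$ on $A_k$
and $|M_{k+1}-M_k|\le\eps$ on $A_{k+1}$. The set $S_k$ contains no $N+1$ points
at mutual distances greater than $2\eps$. So, on $A_s$, Lemma~\ref{lem:confine}
applies conditionally on $\F_s$. As $M_T=Y$, we obtain
\[
\prob\bigl(|Y-M_s|>\eta/4\bigr)\le\bigl(1+(4/\eps)^N\bigr)\prob(A_T^c)
\le\bigl(1+(4/\eps)^N\bigr)\frac5\eps\,\E Z,
\]
where the last step is Doob's maximal inequality. Also
$\E|M_s-h_s|\le\E Z+\eta/4$ by \eqref{eq:jump}. Since
$\E Z\le(\gamma^{-L}\delta)^{1/2}$, we get $\E|Y-h_s|\le\eta$ for a small enough
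$\delta$ depending only on $\eta$, $m$, $\gamma$ and $L$.
\end{proof}

\section{Uniformly Mixing Models}\label{sec:general}

Throughout this section the model is uniformly mixing and has strong feedback
with constant $\gamma$.

\subsection{Influence Sequences}

In place of a common steady state we use Kolmogorov's absolute probability
sequences \cite{Kolmogorov}, required to depend only on the future.

\begin{definition}
An \emph{influence sequence} is a finite or infinite sequence of random
stochastic vectors $\pi(k)$ such that $\pi(k)$ is $\G_k$-measurable and
$\pi(k)=\pi(k+1)W(k)$ a.s.
\end{definition}

For an influence sequence and a trajectory, $\pi(k)x(k)$ does not depend on $k$.
By Jensen's inequality, $\pi(k)f(x(k))$ is a.s.\ nonincreasing for every convex
$f$. We mainly use the quadratic function
\[
U(k)=\E\sum_i\pi_i(k)\,x_i(k)^2\in[0,1],
\]
a version of the Lyapunov functions of \cite{TN11,TN14}.

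For each $\eta\in(0,1]$, fix a lag $\ell=\ell(\eta)$ with
$\phi(\ell)\le\eta/2$, and put $\kappa=\kappa(\eta)=\gamma^\ell\eta/2$. We call
agent $j$ \emph{$\eta$-influential for $\pi$ at time $T$} if
$\bar\pi_j(T+\ell)\ge\eta$. This is a deterministic property, and at each time
some agent is $(1/m)$-influential.

\begin{lemma}\label{lem:infl}
Let $s\le T$. If $j$ is $\eta$-influential for $\pi$ at time $T$, then
\begin{equation}\label{eq:infl}
\E[\pi_j(T)\mid\F_T]\ge\kappa\quad\text{a.s.},\qquad
\E V_j(T,s)\le\frac{U(s)-U(T)}{\kappa}.
\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
\E\sum_i\pi_i(T+\ell)\,|x_i(T+\ell)-x_i(T)|
\le\Bigl(\gamma^{-\ell}\bigl(U(T)-U(T+\ell)\bigr)\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\pi_j(T)\ge\gamma^\ell\pi_j(T+\ell)$ and
\eqref{eq:mix}. Since $\pi(s)=\pi(T)\Phi(T,s)$,
\[
U(s)-U(T)=\E\sum_i\pi_i(T)\,V_i(T,s).
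\]
As $V_j(T,s)$ is $\F_T$-measurable, the second bound follows from the first. For
\eqref{eq:shift}, use the same identity on $[T,T+\ell]$, the inequality
$V_i(T+\ell,T)\ge\gamma^\ell(x_i(T)-x_i(T+\ell))^2$, and Cauchy--Schwarz.
\end{proof}

An infinite influence sequence $\lambda$ is \emph{pure} if, for every trajectory
$x(k)=\Phi(k,t)z$, the nonincreasing sequence
\[
D(k)=\sum_i\lambda_i(k)\bigl(x_i(k)-\lambda(t)z\bigr)^2
\]
tends to zero a.s. A pure sequence follows one of the values that survive in the
network, and the future matrices alone determine where that value is. We use
Lemma~\ref{lem:predict} to show that such sequences exist.

\begin{lemma}\label{lem:compact}
Let $\pi$ be an infinite influence sequence. Let $T_n\to\infty$, and let $j_n$
be $\eta$-influential for $\pi$ at time $T_n$. Then there are a pure sequence
$\lambda$ and a subsequence along which $\Phi_{j_n}(T_n,t)\to\lambda(t)$ in
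$L^1$ for every $t$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the deterministic vectors
$\bar\Phi_{j_n}(T_n,k)$ converge for every $k$. Fix a trajectory
$x(k)=\Phi(k,t)z$, and let $U(\infty)=\lim_kU(k)$. By \eqref{eq:infl},
\begin{equation}\label{eq:tail}
\E V_{j_n}(T_n,s)\le\bigl(U(s)-U(\infty)\bigr)/\kappa\qquad
\text{whenever }t\le s\le T_n .
\end{equation}
Given $\eta'\in(0,1]$, take the constants $L,\delta$ of Lemma~\ref{lem:predict}
for $\eta'$. Fix $s$ for which the right side of \eqref{eq:tail} is at most
$\delta$. Then, for all large $n$,
\[
\E\bigl|x_{j_n}(T_n)-\bar\Phi_{j_n}(T_n,s+L)\,x(s)\bigr|\le\eta'.
\]
The subtracted term converges in $L^1$ as $n\to\infty$. Since $\eta'$ is
arbitrary, $x_{j_n}(T_n)$ is Cauchy in $L^1$.

Taking $z=e_1,\ldots,e_m$, we see that $\Phi_{j_n}(T_n,t)$ converges in $L^1$ to
a stochastic vector $\lambda(t)$. The limit is $\G_t$-measurable and satisfies
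$\lambda(t)=\lambda(t+1)W(t)$. Letting $n\to\infty$ in \eqref{eq:tail} gives
$\E D(s)\le(U(s)-U(\infty))/\kappa$, which tends to zero. Since $D$ is
nonincreasing, $\lambda$ is pure.
\end{proof}

From now on we identify influence sequences that are a.s.\ equal.

\begin{lemma}\label{lem:pure}
Let $\lambda$ be pure.
\begin{enumerate}
\item[(a)] If $T_n\to\infty$ and $j_n$ is $\eta$-influential for $\lambda$ at
time $T_n$, then $\Phi_{j_n}(T_n,t)\to\lambda(t)$ a.s.\ for every $t$.
\item[(b)] If $\lambda'\ne\lambda$ is also pure, then
$\|\bar\lambda(k)-\bar\lambda'(k)\|_1\to2$. There are at most $m$ pure
sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a trajectory, and put $Y=\lambda(t)z$ and $Y_k=\E[Y\mid\F_k]$. If $j$ is
$\eta$-influential for $\lambda$ at time $k$, the first bound in
\eqref{eq:infl} gives
\[
\kappa\,|x_j(k)-Y_k|\le\E\bigl[\lambda_j(k)\,|x_j(k)-Y_k|\bigm|\F_k\bigr]
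\le\E\bigl[D(k)^{1/2}+|Y-Y_k|\bigm|\F_k\bigr].
\]
We have $Y_k\to Y$ a.s., so the last integrand is bounded and tends to zero a.s.
By the dominated convergence theorem for conditional expectations along a
filtration \cite{Durrett}, the right side tends to zero a.s. Thus
$x_{j_n}(T_n)\to Y$ a.s. Now take $z=e_1,\ldots,e_m$.

(b) We have $\|\bar\lambda(k)-\bar\lambda'(k)\|_1
=2-2\sum_j\min\{\bar\lambda_j(k),\bar\lambda'_j(k)\}$. If this does not tend to
$2$, then for some $\eta$ some agent is $\eta$-influential for both sequences at
infinitely many common times. By (a), $\lambda=\lambda'$. Likewise, among $m+1$
pure sequences, two would share a $(1/m)$-influential agent at infinitely many
times, and so would be equal.
\end{proof}

\subsection{Asymptotic Structure and Ergodicity}

We can now prove the main result.

\begin{theorem}[Deterministic Structure Theorem]\label{thm:structure}
Let $\{W(k)\}$ be a uniformly mixing model with strong feedback. There exist a
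nonrandom integer $r\in[m]$, nonrandom sequences of agents
$c_1(k),\ldots,c_r(k)$, and random stochastic vectors
$\lambda^1(t),\ldots,\lambda^r(t)$ such that the following hold almost surely.
\begin{enumerate}
\item[(a)] For all $t$ and $a$, $\ \Phi_{c_a(k)}(k,t)\to\lambda^a(t)$ as
$k\to\infty$.
\item[(b)] For all $t$ and $i$, the distance from $\Phi_i(k,t)$ to the convex
hull of $\lambda^1(t),\ldots,\lambda^r(t)$ tends to zero as $k\to\infty$.
\item[(c)] For $a\ne b$, $\ \|\lambda^a(t)-\lambda^b(t)\|_1\to2$ as
$t\to\infty$.
\end{enumerate}
Moreover, (a)--(c) hold, with the same $r$ and $c_a(k)$, when $\Phi$ and
$\lambda^a$ are replaced by $\bar\Phi$ and $\bar\lambda^a$.
\end{theorem}

\begin{proof}
For $k\le n$ let $\pi^n(k)=\frac1me^T\Phi(n,k)$. Along a subsequence of $n$, the
vectors $\pi^n(k)$ converge weakly in $L^2$ for every $k$. The
$\G_k$-measurable stochastic vectors form a closed convex subset of $L^2$, and
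multiplication by $W(k)$ is weakly continuous. Hence the limits $\pi(k)$ form an
infinite influence sequence.

By Lemmas~\ref{lem:compact} and~\ref{lem:pure}, the number $r$ of pure sequences
is between $1$ and $m$. Call them $\lambda^1,\ldots,\lambda^r$, and let $c_a(k)$
be $(1/m)$-influential for $\lambda^a$ at time $k$. Lemma~\ref{lem:pure}(a)
gives (a), and bounded convergence gives its expected version.
Lemma~\ref{lem:pure}(b) is the expected version of (c), and it implies
$\E\|\lambda^a(t)-\lambda^b(t)\|_1\to2$. This norm is at most $2$, and it is
nondecreasing in $t$ because $\lambda^a(t)=\lambda^a(t+1)W(t)$. So (c) holds.

To prove (b), fix a trajectory $x(k)=\Phi(k,t)z$ and put
\[
X=\lim_k\max_ix_i(k),\qquad Y=\max_a\lambda^a(t)z,\qquad f(w)=(w-Y)_+ .
\]
In every realization $f$ is convex, so for $n\ge k\ge t$,
\[
\pi^n(k)f(x(k))\ge\tfrac1me^Tf(x(n))\ge\tfrac1m(X-Y)_+ .
\]
Take expectations and pass to the weak limit with $k=T+\ell(\eta)$. Let $I(T)$
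be the set of agents that are $\eta$-influential for $\pi$ at time $T$. Using
\eqref{eq:shift} and $0\le f(x_j(T))\le1$, we get
\begin{align*}
\tfrac1m\E(X-Y)_+&\le\E\bigl[\pi(T+\ell)f(x(T+\ell))\bigr]\\
&\le\Bigl(\gamma^{-\ell}\bigl(U(T)-U(T+\ell)\bigr)\Bigr)^{1/2}
+m\eta+\sum_{j\in I(T)}\E f(x_j(T)).
\end{align*}
Let $T\to\infty$. The first term tends to zero because $U$ converges. The last
term also tends to zero. Indeed, if $T_n\to\infty$ and $j_n\in I(T_n)$, then by
Lemma~\ref{lem:compact} a subsequence of $x_{j_n}(T_n)$ converges in $L^1$ to
some $\lambda^a(t)z\le Y$. As $\eta$ is arbitrary, $X\le Y$ a.s.

The convex hulls of the rows of $\Phi(k,t)$ decrease, and so converge in the
Hausdorff metric, to a compact convex set $\mathcal K$. We have shown that,
a.s., $\max_{p\in\mathcal K}pz\le\max_a\lambda^a(t)z$ for all rational
$z\in[0,1]^m$. By continuity, scaling and adding multiples of $e$, this holds
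for all $z\in\mathbb R^m$. Hence $\mathcal K$ lies in the convex hull of the
$\lambda^a(t)$, which proves (b).

It remains to prove the expected version of (b). Fix $t$, $i$ and $\eta>0$.
Choose $u\ge t$ with
$\E\|\lambda^a(t)-\E[\lambda^a(t)\mid\F_u]\|_1\le\eta$ for all $a$, and then
$s\ge u$ with $\phi(s-u)\le\eta$. By (b) at time $s$, there are
$\G_s$-measurable convex weights $w_a(k)$ such that
$\Phi_i(k,s)-\sum_aw_a(k)\lambda^a(s)\to0$ a.s. Multiplying by $\Phi(s,t)$ gives
\[
\Phi_i(k,t)-\sum_aw_a(k)\lambda^a(t)\to0\quad\text{a.s.}
\]
By \eqref{eq:mix} and the choice of $u$, we have
$\|\E[w_a(k)\lambda^a(t)]-\E[w_a(k)]\,\bar\lambda^a(t)\|_1\le2\eta$. So the
distance from $\bar\Phi_i(k,t)$ to the convex hull of the $\bar\lambda^a(t)$ has
upper limit at most $2r\eta$, for every $\eta>0$.
\end{proof}

\begin{corollary}\label{cor:erg}
For a uniformly mixing model with strong feedback, the following are equivalent.
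\begin{enumerate}
\item[(a)] The model is ergodic.
\item[(b)] A realization is ergodic with positive probability.
\item[(c)] The expected products are ergodic.
\item[(d)] $\liminf_{t\to\infty}\liminf_{k\to\infty}\tau(\bar\Phi(k,t))<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r=1$, all four statements hold by part (b) of Theorem~\ref{thm:structure}
and its expected version. If $r\ge2$, all four fail by parts (a) and (c) and
their expected versions.
\end{proof}

\noindent\textit{Time-varying Markovian switching.}\quad
Let $W(k)=A(k,\xi(k))$, where $\xi$ is a finite Markov chain with transition
matrices $P(k)$, and the $A(k,a)$ are arbitrary stochastic matrices with
diagonal entries at least $\gamma$. If $\sup_k\tau(P(k)\cdots P(k+B))<1$ for
some $B$, the model is uniformly mixing. Its expected products are
$\bar\Phi(k,t)=\sum_aR_a(k)$, where
\[
R_a(t)=\prob(\xi(t)=a)\,I,\qquad R_b(k+1)=\sum_aP_{ab}(k)\,A(k,a)\,R_a(k).
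\]
By Corollary~\ref{cor:erg}, this first-moment recursion decides almost sure
ergodicity.

\subsection{Rate of Convergence}

By convexity, $\tau(\bar\Phi(k,t))\le\E\,\tau(\Phi(k,t))$. The next theorem is a
converse, up to a constant change of time scale.

\begin{theorem}\label{thm:rate}
Let the model be uniformly mixing with strong feedback. There is a constant $C$,
depending only on $m$, $\gamma$ and $\phi(\cdot)$, with the following property.
If $t_0<\cdots<t_n$ and $\tau(\bar\Phi(t_{i+1},t_i))\le\frac12$ for all $i<n$,
then
\[
\E\,\tau(\Phi(t_n,t_0))\le2^{-\lfloor n/C\rfloor}.
\]
\end{theorem}

\begin{proof}
It is enough to find $n_0$, depending on the same quantities, such that
$\E\,\tau(\Phi(t_{n_0},t_0))\le\frac14$. Indeed, let $\phi(L')\le\frac14$, and
take groups of $n_0$ consecutive intervals separated by $L'$ intervals. By
\eqref{eq:mix}, the coefficient $\tau$ of each group has conditional expectation
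at most $\frac12$ given the earlier groups. So $C=n_0+L'$ works. Since
$\tau(P)\le\sum_id(Pe_i)$, it suffices in turn to show that
$\E\,d(x(t_{n_0}))\le1/(4m)$ for every trajectory started at $t_0$.

Let $\eta=1/(20m^3)$, with the associated $\ell$ and $\kappa$, and take
$L,\delta$ from Lemma~\ref{lem:predict}. Choose an integer $Q$ with
$1/Q\le\min\{\kappa\delta,\gamma^\ell\eta^2\}$. Call $[t_i-L,\,t_{i+1}+\ell]$ a
window. Windows whose indices differ by more than $L+\ell$ have disjoint
interiors. Hence, for $n_0$ large in terms of $\eta,Q,L,\ell$, the interval
$[t_0,t_{n_0}]$ splits into $1/\eta$ consecutive parts, each containing $Q$
windows with disjoint interiors. Since $d(x(k))$ is nonincreasing, one part
$[u,u']$ satisfies
\begin{equation}\label{eq:part}
\E\,d(x(u))\le\E\,d(x(u'))+\eta .
\end{equation}

Consider the influence sequence $\pi(k)=\frac1me^T\Phi(u',k)$, $k\le u'$. Some
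window $[s,T+\ell]\subseteq[u,u']$, with $s=t_i-L$ and $T=t_{i+1}$, satisfies
$U(s)-U(T+\ell)\le1/Q$. Put $y=\bar\Phi(T,s+L)x(s)$, so that
$d(y)\le\frac12d(x(u))$. If $j$ is $\eta$-influential at time $T$, then
$\E|x_j(T)-y_j|\le\eta$ by \eqref{eq:infl} and Lemma~\ref{lem:predict}.
Otherwise $\bar\pi_j(T+\ell)<\eta$. Together with \eqref{eq:shift}, this gives
\[
\E\sum_j\pi_j(T+\ell)\,|x_j(T+\ell)-y_j|\le(m+1)\eta .
\]
Let $f$ be the distance to the interval $[\min_jy_j,\max_jy_j]$. It is convex,
so the sum under this expectation is at least
\[
\pi(T+\ell)f(x(T+\ell))\ge\tfrac1me^Tf(x(u'))
\ge\tfrac1m\bigl(d(x(u'))-d(y)\bigr).
\]
Therefore $\E\,d(x(u'))\le\frac12\E\,d(x(u))+m(m+1)\eta$. With \eqref{eq:part},
we conclude that
$\E\,d(x(t_{n_0}))\le\E\,d(x(u'))\le(2m^2+2m+1)\eta\le1/(4m)$.
\end{proof}

\section{Models Balanced in Expectation}\label{sec:flow}

We now show that, under a balance condition, the one-step expectations
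$\bar W(k)$ already decide ergodicity. Following \cite{PFT}, the expected chain
is \emph{approximately reciprocal} if there is a constant $K$ such that, for all
nontrivial $S$ and all $s<t$,
\begin{equation}\label{eq:recip}
\sum_{k=s}^{t-1}\bar W_{S\bar S}(k)\le
K\Bigl(1+\sum_{k=s}^{t-1}\bar W_{\bar SS}(k)\Bigr).
\end{equation}
This holds if the matrices $\bar W(k)$ have a common steady state $p>0$. In that
case $\sum_{i\in S,j\in\bar S}p_i\bar W_{ij}(k)
=\sum_{i\in\bar S,j\in S}p_i\bar W_{ij}(k)$, so we can take
$K=\max_ip_i/\min_ip_i$. Condition \eqref{eq:recip} involves only unconditional
expectations. Given the past, the next step may be entirely one-sided.

A chain $\{A(k)\}$ has \emph{infinite flow} if
$\sum_k(A_{S\bar S}(k)+A_{\bar SS}(k))=\infty$ for every nontrivial $S$. Let
$\Gamma$ be the graph on $[m]$ in which $i\ne j$ are adjacent when
$\sum_k(\bar W_{ij}(k)+\bar W_{ji}(k))=\infty$. The expected chain has infinite
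flow exactly when $\Gamma$ is connected.

\subsection{Sufficient Condition for Ergodicity}

The proof of the next lemma enlarges a set of agents one at a time, as is usual
for balanced chains \cite{HT13,TN14}. A Hoffmann-J{\o}rgensen type estimate
shows that each enlargement can be given probability close to $1/2$ or more,
which conditioning on the past cannot remove.

\begin{lemma}\label{lem:grow}
Suppose that the model has strong feedback, that $\phi(L)<\frac12$ for some $L$,
and that the expected chain is approximately reciprocal and has infinite flow.
Then the model is ergodic.
\end{lemma}

\begin{proof}
\emph{Reduction.} We may assume $\gamma\le\frac12$. Given the whole model, draw
for each $i$ and $k$, independently, an index $J$ from row $i$ of the stochastic
matrix $(W(k)-\gamma I)/(1-\gamma)$. Let row $i$ of $W'(k)$ be
$\gamma e_i^T+(1-\gamma)e_J^T$. The new model has the same expected chain and
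feedback constant, and by \eqref{eq:mix} its mixing coefficients are no larger.
Its products satisfy $\E[\Phi'(k,t)\mid W]=\Phi(k,t)$, so
$\E\,\tau(\Phi(k,t))\le\E\,\tau(\Phi'(k,t))$. Both coefficients are
nonincreasing in $k$, and so it suffices to prove that $W'$ is ergodic. Thus we
may assume that every positive off-diagonal entry of $W(k)$ is at least
$\frac12$.

\emph{A likely event.} Put $\theta=\frac12-\phi(L)>0$. Fix a nontrivial $S$ and
a time $s$. Call $k$ a \emph{gain} if $W_{\bar SS}(k)>0$ and a \emph{loss} if
$W_{S\bar S}(k)>0$. Then
\[
\prob(k\text{ is a gain})\ge\bar W_{\bar SS}(k)/m,\qquad
\prob(k\text{ is a loss})\le2\bar W_{S\bar S}(k).
\]
Infinite flow and \eqref{eq:recip} imply $\sum_k\bar W_{\bar SS}(k)=\infty$. Let
$t$ be the first time with
$\sum_{k=s}^{t-1}\bar W_{\bar SS}(k)>m(L+1)/\theta$, and let $G$ be the number
of gains in $[s,t)$. Then $\E G>(L+1)/\theta$.

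We claim that $\prob(G\ge1)>\frac12$. Suppose not. Given that the $n$th gain
occurs at time $k$, a gain in $[k+1+L,t)$ has probability at most
$\frac12+\phi(L)=1-\theta$. Hence
$\prob(G\ge n+L+1)\le(1-\theta)\prob(G\ge n)$ for all $n\ge1$. This gives
$\E G\le(L+1)/\theta$, a contradiction.

By \eqref{eq:recip} and the minimality of $t$, the expected number of losses in
$[s,t)$ is at most $K'=2K(1+m+m(L+1)/\theta)$. Put $R=2K'/\theta$. Let
$\mathscr A(S,s)\in\G_s$ be the event that $[s,t)$ contains at least one gain
and at most $R$ losses. By Markov's inequality its probability is at least
$\frac12-\frac\theta2$. Therefore, for every $u$,
\begin{equation}\label{eq:likely}
\prob\bigl(\mathscr A(S,u+L)\mid\F_u\bigr)\ge\theta/2\quad\text{a.s.}
\end{equation}

\emph{Growth.} Let $y(u)\ge0$ and $b\ge0$ be $\F_u$-measurable, and let
$y(k)=\Phi(k,u)y(u)$. Suppose that $y_i(u)\ge b$ for all $i$ in a nontrivial
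$\F_u$-measurable set $S$. The minimum of $y_i(k)$ over $S$ can decrease only at
a loss, and then it keeps at least a fraction $\gamma$ of its value. On
$\mathscr A(S,u+L)$ it therefore stays at least $\gamma^{L+R}b$ up to and
including the step of the first gain. That step gives some agent outside $S$ a
value of at least $\vartheta b$, where $\vartheta=\frac12\gamma^{L+R}$.

By \eqref{eq:likely}, with conditional probability at least $\theta/2$, there is
a later time at which $|S|+1$ entries of $y$ are at least $\vartheta b$. The
first such time is a stopping time, and we can repeat the argument on each event
that it takes a given value. After at most $m-1$ repetitions we obtain
\[
\prob\Bigl(\lim_k\min_iy_i(k)\ge\vartheta^m\max_iy_i(u)\Bigm|\F_u\Bigr)
\ge(\theta/2)^m .
\]
Apply this to $y(u)=x(u)-e\min_ix_i(u)$ for a trajectory $x$. With
$d_\infty=\lim_kd(x(k))$, we get
\[
\E[d(x(u))-d_\infty]\ge(\vartheta\theta/2)^m\,\E\,d(x(u)).
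\]
Letting $u\to\infty$ shows that $d_\infty=0$ a.s. So the model is ergodic.
\end{proof}

\subsection{Necessary and Sufficient Conditions for Ergodicity}

\begin{theorem}[Infinite Flow Theorem for Dependent Models]\label{thm:flow}
Suppose that the model has strong feedback, that $\phi(L)<\frac12$ for some $L$,
and that the expected chain is approximately reciprocal. Then, almost surely,
$\lim_k\Phi(k,t)$ exists for every $t$, and rows $i$ and $j$ of the limit agree
for all $t$ if and only if $i$ and $j$ lie in the same component of $\Gamma$.
Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] The model is ergodic.
\item[(b)] Almost every realization has infinite flow.
\item[(c)] The expected chain has infinite flow.
\item[(d)] The expected chain is ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the summable perturbation argument of \cite{TN12}. Obtain $W^\circ(k)$
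from $W(k)$ by moving each entry that joins different components of $\Gamma$ to
the diagonal of its row. The total weight moved has finite expectation. So, in
the maximum row sum norm,
\[
\eps_s=\sum_{k\ge s}\|W(k)-W^\circ(k)\|\to0\quad\text{a.s.},
\]
and by telescoping, $\|\Phi(k,s)-\Phi^\circ(k,s)\|\le\eps_s$ for all $k$.

Each diagonal block of $W^\circ$ is a model with strong feedback whose mixing
coefficients are at most those of $W$. Its expected chain has infinite flow. It
also satisfies \eqref{eq:recip}, with a larger $K$, since only a finite amount
of expected flow was removed. By Lemma~\ref{lem:grow}, each block is ergodic.

For $k\ge s\ge t$, the product $\Phi(k,t)$ is within $\eps_s$ of
$\Phi^\circ(k,s)\Phi(s,t)$. The latter converges, as $k\to\infty$, to a matrix
whose rows agree within components. Letting $s\to\infty$, we see that
$\Phi(k,t)$ is Cauchy and that its limit has the same property. Rows of
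$\Phi^\circ(k,s)$ from different components have disjoint supports. So the
corresponding rows of $\lim_k\Phi(k,s)$ differ once $\eps_s<1$. This proves the
first assertion, and with it (a)$\iff$(c).

The same equivalence for the deterministic chain $\{\bar W(k)\}$ gives
(c)$\iff$(d). Every ergodic deterministic chain has infinite flow
\cite[Theorem~1]{TN11}, so (a) implies (b). Finally, (b) implies (c) by monotone
convergence.
\end{proof}

\noindent\textit{Gossip with correlated one-way links.}\quad
Write $i\leftarrow j$ for the step in which agent $i$ replaces its value by
$\frac12(x_i+x_j)$ and the other agents keep theirs. Suppose that the step at
time $k$ is $i\leftarrow j$ with probability $p_{ij}(k)$ and is otherwise the
identity, where $p_{ij}(k)\le Kp_{ji}(k)$ for all $i\ne j$. The steps may depend
on each other in any way, provided that $\phi(L)<\frac12$ for some $L$. By
Theorem~\ref{thm:flow} the values converge a.s., and the model is ergodic if and
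only if the pairs with $\sum_kp_{ij}(k)=\infty$ form a connected graph.

\section{The Role of the Assumptions}\label{sec:examples}

The first four examples have strong feedback with $\gamma=\frac12$. We begin
with the threshold in Theorem~\ref{thm:flow}.

\begin{example}[The constant $1/2$ is sharp]
Let $m=3$ and toss one fair coin. On heads, agents $1$ and $2$ average their
values at every step. On tails, agents $2$ and $3$ do. Then $\phi(L)=\frac12$
for all $L$, and the expected chain is symmetric with infinite flow. In every
realization one agent is isolated. $\square$
\end{example}

Without balance, the expected products in Corollary~\ref{cor:erg} cannot be
replaced by the expected chain.

\begin{example}\label{ex:means}
Let $m=3$, and divide time into independent blocks $n=1,2,\ldots$ of length
$n+2$. The first two steps of block $n$ are $(3\leftarrow2,\ I)$ or
$(I,\ 1\leftarrow3)$ with equal probability. The other $n$ steps are
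$3\leftarrow1$. Then $\phi(1)=0$. Start from $(0,1,0)^T$. After block $n$ we
have $|x_3-x_1|\le2^{-n}$, so $x_1$ moves by at most $2^{-n-1}$ in block $n+1$.
Hence $x_1\le\frac12$ and $x_2=1$ at all times, and no realization is ergodic.
Yet the product of the expected matrices over any block has all entries of its
second column at least $1/16$. So the expected chain is ergodic. $\square$
\end{example}

Next we consider the other classical mixing coefficients \cite{Bradley}. The
coefficient $\beta(L)$ is the supremum over $k$ of the total variation distance
between the joint law on $\F_k\otimes\G_{k+L}$ and the product of its marginals.
The coefficient $\rho(L)$ is the corresponding supremum of maximal correlations.
Let $\phi^*(L)$ be defined like $\phi(L)$, but conditioning the past on the
future. Then $\beta\le\phi^*$ and $\rho\le2\sqrt{\phi^*}$. In the next two
examples, $p_n\in(0,1]$ is any sequence decreasing to zero, so the mixing can be
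made faster than any prescribed positive rate.

\begin{example}[No rate of $\beta$-mixing suffices in Corollary~\ref{cor:erg}]
\label{ex:beta}
Let $m=3$. Stage $n$ consists of $\lceil1/p_n\rceil$ blocks of length $3n$, and
all blocks are independent. With probability $1-p_n$ a block consists of
identity matrices. Otherwise it performs $3\leftarrow2$, then $2\leftarrow1$,
then $1\leftarrow3$, each $n$ times. Thus $\beta(L)\le2\sup_{3n>L}p_n$.

An active block nearly exchanges $x_1$ and $x_2$, and changes $|x_1-x_2|$ by at
most $3\cdot2^{-n}$. Each stage has at most two active blocks in expectation.
Starting at stage $5$ from $(0,1,0)^T$, the expected total change is at most
$3/8$. So the model is not ergodic. However, the expected product over stage $n$
converges to $\exp(P-I)$, where $P$ has rows $e_2^T,e_1^T,e_2^T$. This matrix
has a positive second column. Since the stages are independent, the expected
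products are ergodic. $\square$
\end{example}

\begin{example}[No rate of $\beta$- or $\rho$-mixing suffices in
Theorem~\ref{thm:flow}]
Let $m=4$. Stage $n$ consists of $\lceil2^n/p_n\rceil$ blocks of length $n+1$,
and all blocks are independent. Each of the last $n$ steps of a block uses its
own fair coin. On heads it performs $2\leftarrow1$ and $3\leftarrow4$, and on
tails it performs $1\leftarrow2$ and $4\leftarrow3$. If all $n$ coins show heads
and a further independent event of probability $p_n$ occurs, then agents $2$ and
$3$ average their values in the first step of the block. Otherwise the first
step is the identity. Off that further event the steps of a block are
independent, so $\phi^*(L)\le\sup_{n>L}p_n$.

The expected chain is symmetric. In each stage, the expected number of
exchanges between agents $2$ and $3$ lies in $[1,2]$, so the expected chain has
infinite flow. But the $n$ steps that follow an exchange nearly erase it. The
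gap $\min\{x_3,x_4\}-\max\{x_1,x_2\}$ falls by at most $2\cdot2^{-n}$ over a
block with an exchange, and does not fall over any other block. Starting at
stage $5$ from $(0,0,1,1)^T$, its expected total decrease is at most $1/4$. So
the model is not ergodic. In particular, the direction of time in the definition
of $\phi$ matters. $\square$
\end{example}

For independent models, the theorem of \cite{TN11} needs feedback only in
expectation. It suffices there that
$\E[W_{ii}(k)W_{ij}(k)]\ge\gamma\bar W_{ij}(k)$ for $i\ne j$. For dependent
models this is not enough in either of our results.

\begin{example}[Strong feedback is needed]
One of three agents, chosen uniformly, holds a token. At each step, with
probability $\frac12$, a uniformly random permutation matrix is applied and the
token moves with its holder's value. Otherwise the two agents without the token
average their values. All matrices are doubly stochastic, and
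$\E[W_{ii}(k)W_{ij}(k)]=1/24$ for $i\ne j$. In particular the expected chain has
infinite flow. One permutation makes the position of the token uniform, so
$\phi(L)\le2^{-L}$. Given that a permutation step occurs in $[t,k)$, the law of
$\Phi(k,t)$ is invariant under row permutations. Hence
$\tau(\bar\Phi(k,t))\le2^{-(k-t)}$. Nevertheless, the value carried by the token
is never mixed with the others, and $\tau(\Phi(k,t))=1$ always. $\square$
\end{example}

\section{Conclusion}\label{sec:conclusion}

For uniformly mixing models with strong feedback, the expected products
determine whether consensus is reached and how many values survive if it is not.
They also determine the consensus time up to a constant factor. Under balance in
expectation the criterion becomes the infinite flow condition, which is valid up
to the sharp threshold $\phi<\frac12$.

Some questions remain. Corollary~\ref{cor:erg} reduces a random problem to a
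deterministic one, but it does not give a graph criterion for unbalanced chains.
The constant in Theorem~\ref{thm:rate} grows very quickly with $m$, and we have
not determined its true order. We also do not know whether
Theorem~\ref{thm:structure} holds under the single-lag condition
$\phi(L)<\frac12$.

\end{document}
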